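\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\wit}{\operatorname{wit}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\varepsilon}

\title{Forbidden-Set Distance Labels for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study distance labeling in weighted undirected graphs that exclude a fixed minor and are subject to failures. Each vertex and edge receives a label in advance. From the labels of two vertices $s,t$ and of a set $F$ of failed vertices and edges, and nothing else, one must estimate the distance from $s$ to $t$ in $G-F$.

We give a deterministic scheme with stretch $1+\eps$ and labels of $\poly(1/\eps,\log(nW))$ bits, where $W$ is the largest edge weight. The same labels serve any number of failures, and decoding takes time nearly linear in $|F|$. Abraham, Chechik, and Gavoille obtained such labels for planar graphs in 2012, with a decoder that is quadratic in $|F|$. To our knowledge the problem has been open for minor-free graphs, even with connectivity in place of distance.

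Our starting point is the planar connectivity oracle of Borradaile, Pettie, and Wulff-Nilsen, in which failures cut a spanning subgraph of bounded degree and each failed vertex supplies a few replacement edges. We show that replacement edges can be chosen without planar duality and so as to preserve distances. We also obtain distance oracles of near-linear size and a compact routing scheme.
\end{abstract}

\section{Introduction}

A distance labeling scheme spreads the metric of a network over its nodes, so that two nodes can estimate their distance by comparing short strings. Ordinary labels describe one fixed graph, and a single broken router can invalidate all of them. Relabeling the network after each outage is expensive, whereas announcing which elements have failed is cheap. This motivates \emph{forbidden-set} labels~\cite{CT07}. The graph $G$ is labeled once. A query consists of the labels of $s$, $t$, and the members of a failure set $F$, and asks about $G-F$.

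The problem comes in two strengths. In the weaker one a bound $f$ on $|F|$ is known in advance and the labels may grow with $f$. In the stronger one, which we study, $F$ is arbitrary. General graphs do not admit short labels of the second kind, since deciding connectivity under $f$ vertex failures already takes $\Omega(f)$ bits per label~\cite{PPP24}. Planar graphs do, even for $(1+\eps)$-approximate distances~\cite{ACG12}. Without failures, such approximate distance labels were extended from planar graphs~\cite{Tho04} to all graphs excluding a fixed minor twenty years ago~\cite{AG06}. We show that this extension also holds in the presence of failures.

\paragraph{Results.}
Let $G$ be an undirected $n$-vertex graph with no $K_h$ minor and with integer edge weights in $[1,W]$. Throughout, $h$ is a constant. We assign to the vertices and edges of $G$ labels of
\[
O\bigl(\eps^{-1}(\eps^{-1}+\log(nW))\log^3 n\,\log^3(nW)\bigr)
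\]
bits. For every set $F$ of vertices and edges, the labels of $F\cup\{s,t\}$ determine a $(1+\eps)$-approximation of the $s$-$t$ distance in $G-F$, and it can be computed in $\tilde O(|F|+1)$ time (Theorem~\ref{thm:labels}). Here $\tilde O$ hides factors polynomial in $1/\eps$ and $\log(nW)$. The labels are constructed deterministically in polynomial time. Approximation is necessary, as exact distances require labels of polynomial length in planar graphs even without failures~\cite{GPPR04}.

Storing all labels gives an oracle of size $\tilde O(n)$. It can answer a query about $d$ failures directly in $\tilde O(d)$ time, or it can process the failures once in $\tilde O(d^2)$ time and then answer each query in $\tilde O(1)$ time (Theorem~\ref{thm:oracle}). We also obtain a routing scheme with tables of $\tilde O(1)$ bits that avoids any given set of vertices with stretch $1+\eps$ (Theorem~\ref{thm:routing}).

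The plan of the construction is taken from Borradaile, Pettie, and Wulff-Nilsen~\cite{BPW12}. In a triconnected planar graph they fix a spanning tree $T$ of maximum degree three~\cite{Bar66}, so that a failed vertex makes $O(1)$ cuts in $T$, however large its degree in $G$. Each failed vertex then names at most three edges, found in the dual tree and chosen without regard to the other failed vertices. They prove that $T-F$, together with the named edges that survive, has the same components as $G-F$. Since every vertex names its edges on its own, the plan is well suited to labels.

Neither the degree-three tree nor the dual is available to us. Our $T$ is a spanning forest of maximum degree two, formed by the paths of a separator hierarchy. Our named edges stand for paths through small clusters. The main difficulty is that a piece of $T$ may be adjacent to a great many clusters, any number of which may contain failures. We divide the work of describing these connections between the pieces and the clusters, using the sparsity of minors of $G$. When many clusters join the same two pieces, each one names the next best.

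\paragraph{Prior Work on General Graphs.}
Connectivity labels for edge failures were introduced by Dory and Parter~\cite{DP21}, and $O(\log^2 n)$ bits now suffice deterministically~\cite{LPS26}. For $f$ vertex failures, Parter, Petruschka, and Pettie~\cite{PPP24} gave labels of $\poly(f,\log n)$ bits. The bound was lowered to $\tilde O(f^2)$, first with randomization~\cite{LPS25} and then without~\cite{Lon26}. Distance labels of constant stretch were found recently for edge failures~\cite{HLRS26} and for vertex failures~\cite{Lon26}. Their length is polynomial in $n$, and they do not reach stretch $1+\eps$. The oracle of Duan, Gu, and Ren~\cite{DGR21} has stretch $1+\eps$ under multiple vertex failures but uses at least quadratic space.

\paragraph{Prior Work on Restricted Graph Classes.}
Polylogarithmic labels for arbitrary $F$ are known for exact distances in graphs of bounded treewidth~\cite{CT07} and for connectivity in triconnected planar graphs~\cite{CGKT08}. For $(1+\eps)$-approximate distances they are known in unweighted graphs of bounded doubling dimension~\cite{ACGP16} and in planar graphs~\cite{ACG12}. The last result is the closest to ours. Its labels are shorter than ours by logarithmic factors, while its decoder takes $\tilde O(|F|^2)$ time. For directed planar graphs, which we do not treat, Boneh et al.~\cite{BCGMW25} handle one failure.

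We borrow several devices besides the plan of~\cite{BPW12}. Portals on shortest-path separators are used as in~\cite{Tho04,AG06}. Working at a resolution proportional to the distance from the nearest failure is an idea of~\cite{ACGP16,ACG12}. Orienting a sparse graph to distribute its edges goes back to adjacency labels~\cite{KNR92}, and its use for finding common neighbors appears in~\cite{KK06,NO08,CGK11}.

\paragraph{Overview.}
Section~\ref{sec:defs} fixes notation and states the tools we use. Section~\ref{sec:failures} constructs the labels and proves the stretch bound, given a hierarchy of shortest paths. Section~\ref{sec:apps} derives the oracle and the routing scheme. Section~\ref{sec:reduction} obtains the hierarchy from the separator theorem of Abraham and Gavoille.

\section{Definitions, Notation, and Known Tools}\label{sec:defs}

Let $G=(V,E)$ be as above, with $h\ge4$ and $n\ge2$. We assume that $G$ is connected, since components can be labeled separately. Fix $\eps\in(0,1]$ and put $L=\lceil\log_2(nW)\rceil$. Every path in $G$ has length less than $2^L$. Constants in $O(\cdot)$ may depend on $h$, and a machine word holds $\Theta(L)$ bits.

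We write $w(P)$ for the length of a path $P$, $P[a,b]$ for its subpath between $a$ and $b$, and $\dist_R$ for distance in a graph $R$. The \emph{interior} of a path is the set of its vertices other than its ends. For vertex sets $X$, $Y$, and $C$, let $\dist^C(X,Y)$ be the least length of a path in $G$ from $X$ to $Y$ whose interior is contained in $C$.

\begin{Lem}[\cite{Mad67}]\label{lem:sparse}
There is an integer $\delta=\delta(h)$ such that every nonempty simple minor of $G$ has a vertex of degree at most $\delta$.
\end{Lem}

Such a minor therefore has at most $\delta$ times as many edges as vertices. More generally, if every nonempty subgraph of a graph has a vertex of degree at most $c$, then repeatedly removing such a vertex orients the graph with out-degree at most $c$.

The next lemma comes from the decomposition of Klein, Plotkin, and Rao~\cite{KPR93}. See~\cite{KLMN05,Fil24} for this formulation.

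\begin{Lem}\label{lem:cover}
There are constants $\beta=\beta(h)\ge1$ and $\chi=\chi(h)$ with the following property. Given a connected weighted $K_h$-minor-free graph $R$ and $\rho>0$, one can compute in polynomial time $\chi$ partitions of $V(R)$ such that any two vertices in the same part are at distance at most $\beta\rho$ in $R$, and every ball of radius $\rho$ in $R$ is contained in a part of one of the partitions.
\end{Lem}

Balls are connected, so we may split each part into its components. We therefore assume that every part induces a connected subgraph.

A \emph{path hierarchy} of $G$ is a rooted tree of connected induced subgraphs, called \emph{regions}. The root is $G$. Each region $R$ has a distinguished path $Q_R$, possibly a single vertex, which is a shortest path in $R$. The children of $R$ are the components of $R-V(Q_R)$. Leaves have height $1$, and the height of any other region is one more than the largest height of a child. By Theorem~\ref{thm:hierarchy} in Section~\ref{sec:reduction}, we can fix a path hierarchy of height $D=O(\log n)$.

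Three properties follow from the definition. Regions of equal depth are disjoint. A vertex outside $R$ that has a neighbor in $R$ lies on the path of a proper ancestor of $R$. Finally, every vertex lies on exactly one path $Q_R$. Hence the union $T$ of these paths is a spanning forest of maximum degree two.

The \emph{position} of a vertex of $Q_R$ is its distance along $Q_R$ from a fixed end. Positions on a path are distinct integers. The \emph{name} of a vertex is the identifier of its path together with its position.

\section{Vertex and Edge Failures}\label{sec:failures}

We implement the following two operations.
\begin{enumerate}
\item \texttt{label}$(v)$: produce the label of $v$, with no knowledge of future failures.
\item \texttt{distance?}$(s,t,F)$: given only the labels of $F$ and of $s,t\notin F$, return a value between $\dist_{G-F}(s,t)$ and $(1+\eps)\dist_{G-F}(s,t)$.
\end{enumerate}
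Until Section~\ref{sec:edges}, only vertices fail.

\subsection{Intervals and clusters}

Let $R$ be a region and let $0\le j\le L$. For each integer $i$, the vertices of $Q_R$ with positions in $[i2^j,(i+1)2^j)$ form a subpath. If it is nonempty we call it an \emph{interval} of \emph{level} $j$. Its length is less than $2^j$. The intervals of one level partition $V$, and each is contained in one interval of every higher level. The intervals of level $0$ are the single vertices.

Apply Lemma~\ref{lem:cover} to $R$ with $\rho=2^j$. The parts are the \emph{clusters} of $R$ at \emph{scale} $j$. For each such cluster $C$, choose a maximal set of vertices of $Q_R\cap C$ whose positions differ pairwise by more than $\eps2^j/8$. These are the \emph{portals} of $C$. Every vertex of $Q_R\cap C$ is within distance $\eps2^j/8$ of a portal along $Q_R$. Because $Q_R$ is a shortest path in $R$, positions in $Q_R\cap C$ differ by at most $\beta2^j$. Thus $C$ has $O(1/\eps)$ portals.

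The \emph{class} of a cluster consists of the depth of its region, its scale, and the index of its partition. There are at most
\[
B=D(L+1)\chi
\]
classes. The clusters in a class of depth $i$ are disjoint from one another and from the paths of all regions of depth less than $i$. In particular, a vertex lies in at most $B$ clusters. Intervals of different levels, and clusters of different classes, count as different objects even if their vertex sets agree.

An interval $I$ \emph{borders} a cluster $C$ of $R$ if $I$ lies on the path of a proper ancestor of $R$ and some edge joins $I$ to $C$. An interval can border many clusters, and a cluster can be bordered by many intervals. We make one member of each such pair responsible for it.

\begin{Lem}\label{lem:own}
For every interval $I$ and cluster $C$ that it borders, we can declare either that $I$ \emph{owns} $C$ or that $C$ \emph{owns} $I$, so that each interval owns at most $\delta B$ clusters and each cluster owns at most $\delta$ intervals of each level.
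\end{Lem}
\begin{proof}
Fix a level $j$ and a class, say of depth $i$. The clusters of this class and the level-$j$ intervals on paths of depth less than $i$ are pairwise disjoint and connected. The bordering relation among them is therefore a minor of $G$. Orient it with out-degree at most $\delta$, and let the tail of each arc own the head. An interval occurs in at most $B$ of these graphs, and a cluster occurs in one for each level.
\end{proof}

In addition, we let the level-$0$ interval $\{v\}$ own every cluster that contains $v$. Each interval still owns $O(B)$ clusters.

Two disjoint intervals are \emph{linked} if an edge of $G$ joins them or if some cluster owns both. Linked pairs can be distributed in a similar way.

\begin{Lem}\label{lem:keep}
We can choose one member of each linked pair as its \emph{keeper} so that every interval keeps $O(BL)$ pairs.
\end{Lem}
\begin{proof}
We cover the linked pairs by simple graphs of two kinds, whose vertices are the intervals occurring in their edges. Fix levels $j\le j'$. The graph of the first kind has an edge for each pair of disjoint intervals, of levels $j$ and $j'$, that are joined by an edge of $G$.

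For the second kind, number the intervals of each level that a cluster owns. Fix a class and numbers $u,u'\in\{1,\ldots,\delta\}$. Each cluster of the class contributes the pair consisting of its $u$th interval of level $j$ and its $u'$th interval of level $j'$, provided that both exist and are disjoint.

Let $\Gamma$ be a subgraph of a graph of either kind. Any set of pairwise disjoint intervals induces in $\Gamma$ a minor of $G$. For the first kind, contract the intervals. For the second kind, also choose for each edge a cluster that contributed it, and contract that cluster into one end of the edge. Different edges use different clusters, and the clusters are disjoint from each other and from all intervals of $\Gamma$.

We claim that $|E(\Gamma)|\le4\delta|V(\Gamma)|$. If $j=j'$, all intervals of $\Gamma$ are disjoint and Lemma~\ref{lem:sparse} applies. Otherwise toss a fair coin for every level-$j'$ interval of $T$. Retain a level-$j'$ interval of $\Gamma$ if its coin shows heads. Retain a level-$j$ interval of $\Gamma$ if the coin of the level-$j'$ interval containing it shows tails. The retained intervals are pairwise disjoint, so they induce at most $\delta|V(\Gamma)|$ edges. The two ends of an edge are disjoint and hence depend on different coins, so each edge is retained with probability $1/4$. The claim follows by taking expectations.

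Each of our graphs can thus be oriented with out-degree at most $8\delta$. For every linked pair, pick a graph containing it and make its tail in that graph the keeper. An interval occurs in at most $(L+1)(1+\delta^2B)$ graphs, which gives the bound.
\end{proof}

\subsection{Witnesses}

Let $X$ and $Y$ be vertex sets and let $C$ be a cluster or the empty set. Choose a path attaining $\dist^C(X,Y)$, with ends $x\in X$ and $y\in Y$. The \emph{witness} $\wit(X,Y,C)$ consists of the names of $x$ and $y$, the length of the path, and the identifier of $C$. It occupies $O(1)$ words, and we regard it as a weighted edge $xy$. The path exists in every use below, because clusters are connected.

For each linked pair $\{I,J\}$, sort the clusters that own both $I$ and $J$ by nondecreasing $\dist^C(I,J)$. This is the \emph{list} of the pair. It may be empty, and it may be far too long for any one label. We give every interval and cluster a \emph{record}, which is a set of witnesses.

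The record of an interval $I$ contains:
\begin{itemize}
\item[(R1)] $\wit(I,\{p\},C)$, for every cluster $C$ owned by $I$ and every portal $p$ of $C$;
\item[(R2)] $\wit(I,J,C)$, for every cluster $C$ owned by $I$ and every interval $J$ that is owned by $C$ and disjoint from $I$;
\item[(R3)] for every pair $\{I,J\}$ kept by $I$, the witness $\wit(I,J,\emptyset)$ if an edge joins $I$ and $J$, and the witness $\wit(I,J,C)$ for the first cluster $C$ on the list of the pair, if there is one.
\end{itemize}
The record of a cluster $C$ contains:
\begin{itemize}
\item[(R4)] for every two disjoint intervals $I,J$ owned by $C$, the witness $\wit(I,J,C')$ for the cluster $C'$ that follows $C$ on the list of $\{I,J\}$, if there is one.
\end{itemize}
By Lemmas~\ref{lem:own} and~\ref{lem:keep}, the record of an interval has $O(B(1/\eps+L))$ witnesses. The record of a cluster has $O(L^2)$.

Put $\lambda=\lceil36\beta D/\eps\rceil$. A level-$j$ interval of $Q_R$ is \emph{near} a vertex $v$ if $v\in R$ and the interval contains a vertex $q$ with $\dist_R(v,q)\le\lambda2^j$. For fixed $v$, $R$, and $j$, the positions of such vertices $q$ differ by at most $2\lambda2^j$, since $Q_R$ is a shortest path in $R$. They lie in at most $2\lambda+2$ intervals of level $j$. In total, $O(DL\lambda)$ intervals are near $v$.

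Let $\mathcal W(v)$ be the union of the records of all intervals near $v$ and of all clusters containing $v$. These are the replacement edges that $v$ supplies. Their number is
\[
O\bigl(DL\lambda\cdot B(1/\eps+L)+BL^2\bigr)=O(\Lambda),
\qquad\text{where}\quad
\Lambda=\eps^{-1}(\eps^{-1}+L)L^2\log^3n .
\]

\subsection{The auxiliary graph}

Fix a failure set $F\subseteq V$ and a set $U\subseteq V\setminus F$ of query vertices. An interval or cluster is \emph{damaged} if it contains a vertex of $F$. A witness is \emph{valid} if neither of its ends is in $F$ and its cluster, if it has one, is undamaged. Let $H=H_{F,U}$ be the graph obtained from $T-F$ by adding all valid witnesses in
\[
\bigcup_{v\in F\cup U}\mathcal W(v).
\]
Every edge of $H$ represents a path of the same length in $G-F$. Hence
\begin{equation}\label{eq:sound}
\dist_H(x,y)\ge\dist_{G-F}(x,y)\qquad\text{for all }x,y\in V\setminus F.
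\end{equation}

An interval is \emph{live} if it is undamaged and near some vertex of $F\cup U$. A live interval is a path in $H$, and every valid witness in its record is an edge of $H$. The next lemma shows that an undamaged cluster can be crossed between live intervals, even if none of the available records mentions that cluster.

\begin{Lem}\label{lem:cross}
Let $I$ and $J$ be disjoint live intervals and let $C$ be an undamaged cluster. Suppose that each of $I$ and $J$ either owns $C$ or is owned by $C$.
\begin{enumerate}
\item If $C$ owns $I$ or $J$, then $H$ has an edge between $I$ and $J$ of weight at most $\dist^C(I,J)$.
\item Otherwise, for every portal $p$ of $C$, the graph $H$ has an edge from $I$ to $p$ of weight $\dist^C(I,\{p\})$ and an edge from $J$ to $p$ of weight $\dist^C(J,\{p\})$.
\end{enumerate}
\end{Lem}
\begin{proof}
If both intervals own $C$, use the witnesses (R1). If one owns $C$ and the other is owned by $C$, use the witness (R2). These witnesses are valid because $I$, $J$, and $C$ are undamaged.

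Suppose that $C$ owns both intervals. Then $C$ is on the list of $\{I,J\}$. Let $C'$ be the first undamaged cluster on this list. The witness $\wit(I,J,C')$ is valid and has weight at most $\dist^C(I,J)$. If $C'$ is first on the list, then by (R3) this witness is in the record of $I$ or of $J$. If not, then by (R4) it is in the record of the cluster preceding $C'$. That cluster contains some $v\in F$, so the witness belongs to $\mathcal W(v)$.
\end{proof}

Where a cluster is damaged, we will instead cut the path that we are trying to follow. The failures themselves supply short live intervals around the cut points.

\begin{Lem}\label{lem:live}
Let $R$ be a region that meets $F$ and let $q\in Q_R\setminus F$. Write $r(q)$ for the distance in $R$ from $q$ to $F\cap R$. Then $q$ lies in a live interval $I(q)$ with $w(I(q))\le2r(q)/\lambda$.
\end{Lem}
\begin{proof}
Let $j\ge0$ be least with $\lambda2^j\ge r(q)$, so $j\le L$. Let $I(q)$ be the level-$j$ interval containing $q$. It is near a failed vertex closest to $q$ in $R$. If $j=0$, its length is $0$. Otherwise its length is less than $2^j<2r(q)/\lambda$. In both cases its length is less than $r(q)$, so it is undamaged.
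\end{proof}

Let $P$ be a path with at least one edge. If its interior is nonempty, let $R(P)$ be the deepest region containing the interior, and let the \emph{rank} of $P$ be the height of $R(P)$. The interior is connected and lies in no child of $R(P)$, so it meets $Q_{R(P)}$. If $P$ is a single edge, let $R(P)=\emptyset$ and let its rank be $0$.

An \emph{anchor} for an end $x$ of $P$ is a live interval containing $x$, which is required to have level $0$ if $x\in R(P)$.

\begin{Lem}\label{lem:stretch}
Let $P$ be a path of rank $k$ in $G-F$ whose ends $x$ and $y$ have anchors $I$ and $J$. Then
\[
\dist_H(x,y)\le\Bigl(1+\frac{\eps}{2}+\frac{\eps k}{2D}\Bigr)w(P)+w(I)+w(J).
\]
\end{Lem}
\begin{proof}
We use induction on $k$. If $I$ and $J$ intersect, their union contains an $x$-$y$ path in $H$ and we are done. So assume that they are disjoint. If $k=0$, then $P$ is an edge between $I$ and $J$. By (R3), $H$ contains $\wit(I,J,\emptyset)$, whose weight is at most $w(P)$. Its ends are reached from $x$ and $y$ along $I$ and $J$, which proves the bound.

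Let $k\ge1$, and write $R=R(P)$, $Q=Q_R$, and $\ell=w(P)$. Call the interior vertices of $P$ that lie on $Q$ \emph{contacts}, and fix a contact $q$. Choose $j$ with $\ell\le2^j<2\ell$. Let $C$ be a cluster of $R$ at scale $j$ that contains the ball of radius $2^j$ around $q$ in $R$. The vertices of $P$ in $R$ form a subpath through $q$, so they all belong to $C$.

\medskip\noindent\emph{Case 1: $C$ is undamaged.}
If $x\in R$, then $x\in C$ and $I$ has level $0$, so $I$ owns $C$. If $x\notin R$, then $x$ has a neighbor in $C$ and lies on the path of a proper ancestor of $R$, so $I$ borders $C$. The same holds for $y$ and $J$. Thus Lemma~\ref{lem:cross} applies.

In its first case, $H$ has an edge between $I$ and $J$ of weight at most $\dist^C(I,J)\le\ell$. In its second case, take a portal $p$ with $w(Q[q,p])\le\eps2^j/8\le\eps\ell/4$. The path $Q[q,p]$ stays inside the ball around $q$, and hence inside $C$. Therefore
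\[
\dist^C(I,\{p\})+\dist^C(J,\{p\})\le w(P[x,q])+w(P[q,y])+2w(Q[q,p])\le(1+\eps/2)\ell .
\]
Either way, $H$ has a walk between $I$ and $J$ of length at most $(1+\eps/2)\ell$. Extending it to $x$ and $y$ adds at most $w(I)+w(J)$.

\medskip\noindent\emph{Case 2: $C$ is damaged.}
Now $R$ meets $F$, and we define $r(\cdot)$ as in Lemma~\ref{lem:live}. Every contact lies in $C$ together with a failed vertex, so its $r$-value is at most $\beta2^j\le2\beta\ell$.

Walking along $P$ from $x$, choose contacts $a_1,b_1,\ldots,a_m,b_m$ as follows. Let $a_1$ be the first contact. Given $a_i$, let $b_i$ be the last contact, at or after $a_i$, such that
\[
w(P[a_i,b_i])<r(a_i).
\]
It may be that $b_i=a_i$. If there is a contact after $b_i$, let $a_{i+1}$ be the first one. Otherwise put $m=i$.

Since $P[a_i,b_i]$ lies in $R$ and $Q$ is a shortest path in $R$, we have $w(Q[a_i,b_i])\le w(P[a_i,b_i])<r(a_i)$. So $Q[a_i,b_i]$ avoids $F$ and is a path in $H$. This gives
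\begin{equation}\label{eq:jump}
\dist_H(a_i,b_i)\le w(P[a_i,b_i]).
\end{equation}

The rest of $P$ consists of the paths
\[
P[x,a_1],\quad P[b_1,a_2],\quad\ldots,\quad P[b_{m-1},a_m],\quad P[b_m,y].
\]
Each such path $P'$ has at least one edge, and its interior lies in $R-V(Q)$. Hence $R(P')$ is empty or a proper descendant of $R$, and $P'$ has rank at most $k-1$. As $R(P')\subseteq R$, the intervals $I$ and $J$ remain anchors for $x$ and $y$. As $R(P')$ avoids $Q$, the intervals $I(a_i)$ and $I(b_i)$ of Lemma~\ref{lem:live} are anchors for the other ends.

We bound the total length of the new anchors. For $i<m$, the choice of $b_i$ gives $r(a_i)\le w(P[a_i,a_{i+1}])$. Consequently
\[
\sum_{i=1}^m r(a_i)\le\ell+r(a_m)\le3\beta\ell .
\]
Also $r(b_i)\le r(a_i)+w(P[a_i,b_i])\le2r(a_i)$. By Lemma~\ref{lem:live} and the choice of $\lambda$,
\begin{equation}\label{eq:anchors}
\sum_{i=1}^m\bigl(w(I(a_i))+w(I(b_i))\bigr)\le\frac{6}{\lambda}\sum_{i=1}^m r(a_i)\le\frac{18\beta\ell}{\lambda}\le\frac{\eps\ell}{2D}.
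\end{equation}
Apply the induction hypothesis to the $m+1$ paths above and add the inequalities~\eqref{eq:jump}. Each term on the left of~\eqref{eq:anchors} occurs once, so
\[
\dist_H(x,y)\le\Bigl(1+\frac{\eps}{2}+\frac{\eps(k-1)}{2D}\Bigr)\ell+\frac{\eps\ell}{2D}+w(I)+w(J).
\]
This is the claimed bound.
\end{proof}

For distinct $s,t\in U$, the level-$0$ intervals $\{s\}$ and $\{t\}$ are live and have length $0$. They are anchors for any $s$-$t$ path in $G-F$, and no path has rank greater than $D$. Lemma~\ref{lem:stretch} and~\eqref{eq:sound} now give
\begin{equation}\label{eq:main}
\dist_{G-F}(s,t)\le\dist_H(s,t)\le(1+\eps)\dist_{G-F}(s,t)\qquad\text{for all }s,t\in U.
\end{equation}

\subsection{The labeling scheme}\label{sec:scheme}

\paragraph{\texttt{label}$(v)$:}
Store the name of $v$, the identifiers of the at most $B$ clusters containing $v$, and the set $\mathcal W(v)$. This takes $O(\Lambda)$ words. Beyond the hierarchy and the clusters, the construction needs only shortest paths, sorting, and the removal of vertices of minimum degree. It is deterministic, since the coins in Lemma~\ref{lem:keep} were used only in the analysis.

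\paragraph{\texttt{distance?}$(s,t,F)$:}
Take $U=\{s,t\}$, and let $M=(|F|+|U|)\Lambda$. The labels of $F$ list all failed vertices and all damaged clusters. After sorting these lists we can discard the invalid witnesses among the $O(M)$ that we were given. Let $N$ consist of $U$ and the ends of the remaining witnesses.

We do not construct all of $T-F$. Sort $N\cup F$ by path and position. Whenever two consecutive entries lie on the same path and neither has failed, join them by an edge whose weight is the difference of their positions. Add the valid witnesses, and call the result $\hat H$. It is obtained from $H$ by suppressing or deleting vertices of $T-F$ that are not in $N$, so it has the same distances as $H$ between vertices of $N$. It has $O(M)$ edges. Run Dijkstra's algorithm on $\hat H$ and return the distance from $s$ to $t$.

The total time is $O(M\log M)$, and the answer is correct by~\eqref{eq:main}. The construction of $\hat H$ works unchanged for any set $U$.

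\subsection{Including edge failures}\label{sec:edges}

Subdivide each edge $e$ once and give both halves the weight of $e$. The new graph has $O(n)$ vertices and, as $h\ge4$, no $K_h$ minor. Use the label of the subdividing vertex as the label of $e$. Deleting this vertex has the effect of deleting $e$, and all distances between original vertices are doubled. Halving the weights of $\hat H$ completes the proof of our main result.

\begin{theorem}\label{thm:labels}
Fix $h$. Let $G$ be an undirected $n$-vertex $K_h$-minor-free graph with integer weights in $[1,W]$, and let $0<\eps\le1$. In deterministic polynomial time one can assign labels of
\[
O\bigl(\eps^{-1}(\eps^{-1}+\log(nW))\log^3 n\,\log^3(nW)\bigr)
\]
bits to the vertices and edges of $G$ so that the following holds for all $F\subseteq V\cup E$ and $U\subseteq V\setminus F$. From the labels of $F\cup U$ alone, one can construct in $\tilde O(|F|+|U|)$ time a weighted graph $\hat H$ with $\tilde O(|F|+|U|)$ edges such that
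\[
\dist_{G-F}(s,t)\le\dist_{\hat H}(s,t)\le(1+\eps)\dist_{G-F}(s,t)\qquad\text{for all }s,t\in U.
\]
In particular, \texttt{distance?}$(s,t,F)$ takes $\tilde O(|F|+1)$ time, and it returns $\infty$ exactly when $s$ and $t$ are disconnected in $G-F$.
\end{theorem}

A query may also insert weighted edges between surviving vertices, whether or not they create a $K_h$ minor. Put their ends in $U$ and add the edges to $\hat H$. A change of weight is a failure followed by an insertion.

\section{Oracles and Routing}\label{sec:apps}

\subsection{The $d$-failure model}

Here a set $F$ of $d\ge1$ failures is announced once and many queries follow, as in~\cite{BPW12}. The oracle stores all labels. By Section~\ref{sec:edges} we may assume that $F\subseteq V$.

\paragraph{\texttt{update}$(F)$:}
Let $H_0=H_{F,\emptyset}$. Build its compressed form $\hat H_0$, with vertex set $N$, as in Section~\ref{sec:scheme}, and keep the sorted lists. Compute all distances in $\hat H_0$ by running Dijkstra's algorithm from every vertex. This takes $\tilde O(d^2)$ time.

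\paragraph{\texttt{distance?}$(s,t)$:}
The graph $H_{F,\{s,t\}}$ is $H_0$ together with the valid witnesses in $\mathcal W(s)\cup\mathcal W(t)$. Identify these by binary search. Let $Z$ consist of $s$, $t$, and their ends, so $|Z|=O(\Lambda)$. For each $z\in Z$, use binary search to find its component of $T-F$ and the nearest vertex of $N$ in each direction within that component, if there is one. If $z\in N$, this vertex is $z$ itself.

A shortest path in $H_0$ between $z,z'\in Z$ either stays in $T-F$ or passes through one of the vertices found for $z$ and one of those found for $z'$. Its length can therefore be read off with at most four table lookups. Form the complete graph on $Z$ with these lengths, add the new witnesses, and return the distance from $s$ to $t$. This is their distance in $H_{F,\{s,t\}}$, so~\eqref{eq:main} applies.

\begin{theorem}\label{thm:oracle}
For $G$ and $\eps$ as in Theorem~\ref{thm:labels}, there is a data structure of size $\tilde O(n)$ that processes any $d$ vertex and edge failures in $\tilde O(d^2)$ time and additional space. It then reports $(1+\eps)$-approximate distances in the surviving graph in $\tilde O(1)$ time each. No bound on $d$ is needed in advance.
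\end{theorem}

\subsection{Forbidden-set routing}

Now each vertex holds a routing table, and its incident edges are identified by port numbers. The source $s$ is given the labels of $t$ and of a set $F$ of vertices to avoid, and it writes a header. Every vertex that receives the message chooses the next port from its table and the header, which it may modify. We use the fact that a tree on at most $n$ vertices has addresses and tables of $O(\log^2n)$ bits that route a message along the tree to any given address~\cite{TZ01}.

A \emph{target} of a cluster $C$ is an interval owned by $C$ or a set $\{p\}$ with $p$ a portal of $C$. There are $O(L+1/\eps)$ targets. For each target $Y$, fix a shortest-path forest of $G[C\cup Y]$ whose set of roots is $Y$, and let $\Phi(C,Y)$ be its restriction to $C$. Equip the trees of $\Phi(C,Y)$ with tree routing. The table of a vertex holds its name, the ports to its neighbors in $T$, and its tables in the $O(B(L+1/\eps))$ trees that contain it.

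By inspection of (R1)--(R4), each witness with a cluster $C$ has the form $\wit(X,Y,C)$ for a target $Y$ of $C$. We may choose its path so that, from its first vertex in $C$ onward, it follows the forest for $Y$. The path of any witness is then a single edge, or a path in $\Phi(C,Y)$ with at most one further edge at each end. Append to the witness the ports at both ends of these edges, the identifier of $Y$, and the addresses of the two ends of the tree path. The witness can now be traversed in either direction.

The source computes a shortest $s$-$t$ path in $\hat H$ and lists its edges in the header. The message follows each witness as just described, and follows every other edge by moving along $T$ toward the required position.

\begin{theorem}\label{thm:routing}
For $G$ and $\eps$ as in Theorem~\ref{thm:labels}, there is a routing scheme with labels and tables of $\tilde O(1)$ bits and the following guarantee. For any $F\subseteq V$ and any $s,t$ connected in $G-F$, a message with a header of $\tilde O(|F|+1)$ bits travels from $s$ to $t$ along a walk in $G-F$ of length at most $(1+\eps)\dist_{G-F}(s,t)$.
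\end{theorem}

\section{Reduction to Path Hierarchies}\label{sec:reduction}

It remains to supply the hierarchy fixed in Section~\ref{sec:defs}. Its existence is a known consequence of the path separator theorem; it is called a shortest path decomposition in~\cite{AFGN18}. We include the derivation because our argument needs the paths to be disjoint.

\begin{theorem}[Abraham and Gavoille~\cite{AG06}]\label{thm:AG}
For every $h$ there is a constant $\kappa$ with the following property. In any connected weighted $K_h$-minor-free graph $R$ one can find, in polynomial time, vertex sets $S_1,\ldots,S_m$ such that each $S_i$ is a union of $\kappa_i$ shortest paths of $R-(S_1\cup\cdots\cup S_{i-1})$, the sum of the $\kappa_i$ is at most $\kappa$, and every component of $R-(S_1\cup\cdots\cup S_m)$ has at most $|V(R)|/2$ vertices.
\end{theorem}

\begin{theorem}\label{thm:hierarchy}
The graph $G$ has a path hierarchy of height at most $\kappa^2(\log_2n+1)$, which can be computed in polynomial time.
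\end{theorem}
\begin{proof}
For this construction only, add $2^{-i}$ to the weight of the $i$th edge. In every subgraph, shortest paths are now unique, and they are also shortest for the original integer weights.

Apply Theorem~\ref{thm:AG}. By uniqueness, two of the paths that make up $S_i$ are disjoint or meet in a common subpath. Order the paths of each $S_i$, and remove from each one the vertices of those before it. At most $\kappa$ pieces of each path remain. We obtain a sequence of at most $\kappa^2$ disjoint paths with the same union as before. Each is a shortest path in the graph left by deleting its predecessors, because a subpath of a shortest path is shortest in every subgraph that contains it.

Delete these paths one at a time. Just before a path is deleted, declare the current component containing it to be a region, with this path as its distinguished path. Then repeat the whole procedure in every remaining component. A component created by a deletion stays intact until a path inside it is deleted, and at that moment it becomes a region. The regions therefore form a path hierarchy. Component sizes halve in each round, so there are at most $\log_2n+1$ rounds. In each round a vertex enters at most $\kappa^2$ regions.
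\end{proof}

\end{document}
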